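\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\p}{\mathscr{P}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\sS}{s\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\op}{^{\mathit{op}}}
\newcommand{\iso}{\cong}
\newcommand{\ten}{\otimes}
\newcommand{\maps}{\colon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\colim}{\operatorname{colim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ceg}[thm]{Counterexample}

\begin{document}

\title{Weighted homotopy colimits and the join of two simplices}
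\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Shulman proved that the enriched two-sided bar construction, applied
  to objectwise good replacements, is a left derived functor of the
  weighted colimit.  We give a simpler proof, built on one
  order-preserving map into the join of two simplices.  It uses no
  extra degeneracies and never resolves the weight.  It also needs
  fewer hypotheses, and it works for an arbitrary functor on diagrams
  in place of the weighted colimit.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

A homotopy colimit can be specified by a formula, the bar construction
of Bousfield and Kan~\cite{bk}, or by a universal property, that of the
left derived functor of the colimit.  The main theorem of
Shulman~\cite[Theorem~13.7]{shulman} says that the formula has the
universal property, even for weighted colimits in enriched categories
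that carry no model structure.  Our purpose is to simplify its proof.

The argument of~\cite{shulman}, of which~\cite[chs.~5 and~9]{riehl} is
a textbook account, resembles the proof that $\operatorname{Tor}$ is
balanced.  One resolves both the diagram $F$ and the weight $G$, by
$B(\D,\D,F)$ and $B(G,\D,\D)$.  To see that these are resolutions, one
finds an extra degeneracy on each side, converts it into a homotopy of
simplicial objects, and invokes the theorem that geometric realization
preserves such homotopies.  One then identifies the double bar
construction in two ways, so as to move an augmentation from the
diagram to the weight.  This last step is short, but it requires both
resolutions to be objectwise good again.

We resolve only the diagram.  Write $\ep\maps BF\to F$ for its bar
resolution.  Then $BBF$ is assembled from products of two simplices,
and each such product has a corresponding simplex in $BF$, namely the
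join of the two factors.  Sliding from one end of the join to the other
is a homotopy between the two augmentations $BBF\to BF$.  This homotopy
does both of the jobs at hand.  Its restriction along the unit shows
that $\ep$ is a weak equivalence, and the 2-out-of-3 property then
shows that $B$ computes the derived functor.  Thus the following are no
longer needed.
\begin{itemize}
\item Extra degeneracies, homotopies of simplicial objects, and the
  theorem about their realizations.
\item The resolution of the weight and its comparison with that of the
  diagram.
\item The hypothesis that the two resolutions preserve objectwise good
  diagrams, and the hypothesis on homotopy equivalences in the
  enriching category.
\end{itemize}

The homotopy itself is not new.  A version for simplicial objects is
Illusie's result on the total d\'ecalage~\cite[VI.1.6.2]{illusie}, and
Donovan~\cite[Proposition~A.1]{donovan} gives one for the bar
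resolution of a simplicial algebra.  The map of posets by which we
construct it is the one underlying the comparison between Joyal's two
joins; see~\cite[Tag~01HR]{kerodon}.  The closest earlier application
that we know is due to Rodr\'iguez Gonz\'alez~\cite{rodriguez}, who
uses Illusie's result to construct adjunctions for unenriched homotopy
colimits.  Our contribution is the deduction of the enriched theorem
from this one homotopy, in Corollary~\ref{cor:resolution} and
Theorem~\ref{thm:any-functor}.  Other comparison proofs appear
in~\cite{gambino,vokrinek,ao,arakawa}; these work in model categories or
with chain complexes, and do not reach the generality
of~\cite{shulman}.

In \S\S\ref{sec:derived}--\ref{sec:bar} we recall the definitions and
the standard description of the bar construction by a comonad.  The
proof occupies \S\S\ref{sec:join}--\ref{sec:any-functor}.  In
\S\ref{sec:weighted} we read off Shulman's theorem, its two-variable
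and dual forms, and its special case for simplicial model categories.
We assume basic enriched category theory, as in~\cite{kelly}.  No
result of homotopy theory is quoted, except for some standard facts
that verify the hypotheses in that special case.

\section{Derived functors and deformations}
\label{sec:derived}

By a \emph{homotopical category} we mean a category with a class of
\emph{weak equivalences} that contains the isomorphisms and has the
2-out-of-3 property.  (The 2-out-of-6 property assumed
in~\cite{dhks,shulman} will not be needed.)  Weak equivalences in
products and in diagram categories are defined componentwise.  A
functor is \emph{homotopical} if it preserves weak equivalences, those
of a homotopy category being the isomorphisms.

Let $T\maps\C\to\p$ be a functor between homotopical categories, and
let $\delta\maps\p\to\Ho\p$ be the localization.

\begin{defn}
  A (point-set) \emph{left derived functor} of $T$ is a homotopical
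  functor $L\maps\C\to\p$ with a natural map $\lambda\maps L\to T$ such
  that every natural map $H\to\delta T$, with $H\maps\C\to\Ho\p$
  homotopical, factors uniquely through $\delta\lambda$.
\end{defn}

\begin{defn}[{\cite[\S40]{dhks}}]
  A \emph{left deformation} of $\C$ is an endofunctor $Q$ with a
  natural weak equivalence $q\maps Q\to\Id$.  A full subcategory $\C_Q$
  that contains the image of such a $Q$ is a \emph{left deformation
    retract}.  It is a left deformation retract \emph{for $T$} if, in
  addition, $T$ is homotopical on $\C_Q$.
\end{defn}

Any left deformation is homotopical, by 2-out-of-3.  Right derived
functors and right deformations are defined dually.  For an enriched
category, all these terms refer to the underlying ordinary category; in
particular, $Q$ need not be enriched.

\section{The enriched bar construction}
\label{sec:bar}

We work in the setting of~\cite[\S\S11--13]{shulman}.  Thus $\V$ is a
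bicomplete closed symmetric monoidal category with a strong monoidal
left adjoint $\sS\to\V$ from simplicial sets, $\D$ is a small
$\V$-category, and $\M$ is a $\V$-category with tensor $\odot$ and
cotensor $\{-,-\}$.  All large $\V$-categories are complete and
cocomplete.  Colimits and tensors in the $\V$-category $\M^\D$ of
$\V$-functors are computed objectwise.

Simplicial sets act on $\M$ and $\M^\D$ through $\V$, with
$\Delta^0\odot X\iso X$ and $K\odot(K'\odot X)\iso(K\times K')\odot X$.
The \emph{realization} of a simplicial object $Y$ is the coend
$|Y|=\int^n\Delta^n\odot Y_n$.  We write
\[IX=\Delta^1\odot X,\qquad i_0,i_1\maps X\to IX\]
for the cylinder and its two ends.  A \emph{simplicial homotopy} is a
map out of a cylinder, and a \emph{simplicial homotopy equivalence} is
a map invertible up to such homotopies, taken in either direction.  The
maps $i_0$ and $i_1$ are examples: their inverse is the projection, and
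the homotopies come from $\min,\max\maps[1]\times[1]\to[1]$.

The forgetful functor $\M^\D\to\M^{\ob\D}$ has a left $\V$-adjoint, and
the resulting $\V$-comonad on $\M^\D$ is
\[(\bot F)(d)=\coprod_{c}\D(c,d)\odot Fc.\]
It preserves colimits and tensors, since both adjoints do.  Its counit
and comultiplication are $\V$-natural, so they respect the isomorphisms
$\bot(K\odot F)\iso K\odot\bot F$.  Number the copies of $\bot$ in
$\bot^{n+1}F$ from $0$ to $n$, starting with the innermost.  Then
$\bot^{\bullet+1}F$ is a simplicial object whose $j$th face and $j$th
degeneracy apply the counit and the comultiplication to copy $j$.

\begin{defn}
  The \emph{bar resolution} of $F$, also written $B(\D,\D,F)$, is
  \[BF=\int^n\Delta^n\odot\bot^{n+1}F.\]
  The \emph{augmentation} $\ep_F\maps BF\to F$ collapses $\Delta^n$ to
  a point and applies the counit to every copy of $\bot$.
\end{defn}

The unit of the adjunction, followed by the inclusion of the term
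$n=0$, gives for each object $d$ a map
\[\eta_F\maps Fd\to(\bot F)(d)\to(BF)(d)
  \qquad\text{with}\qquad \ep_F\eta_F=1.\]
It is natural in $F$, although in general not in $d$.

For a weight $G\maps\D\op\to\V$, the \emph{weighted colimit} is the
enriched coend $G\odot_\D F=\int^dGd\odot Fd$.  The \emph{two-sided bar
  construction} $B(G,\D,F)$ is the realization of
\[B_n(G,\D,F)=\coprod_{d_0,\dots,d_n}
  \big(Gd_n\ten\D(d_{n-1},d_n)\ten\dots\ten\D(d_0,d_1)\big)\odot Fd_0.\]
Here the $j$th face removes $d_j$, by composing in $\D$ or acting on
$F$ or $G$, and the $j$th degeneracy inserts the identity of $d_j$.
The following standard identity is all that we need to know about it.

\begin{lem}\label{lem:bar}
  There is a natural isomorphism $G\odot_\D BF\iso B(G,\D,F)$.
\end{lem}
\begin{proof}
  The functor $G\odot_\D-$ has the right $\V$-adjoint
  $Z\mapsto\{G-,Z\}$, so it preserves realizations.  Maps
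  $\bot F\to\{G-,Z\}$ correspond to families of maps $Gd\odot Fd\to Z$,
  whence
  \[G\odot_\D\bot F\iso\coprod_d Gd\odot Fd.\]
  Substituting $\bot^nF$ for $F$ and expanding gives
  $G\odot_\D\bot^{n+1}F\iso B_n(G,\D,F)$, where copy $j$ of $\bot$
  contributes the sum over $d_j$.  The comultiplication on that copy
  inserts the identity of $d_j$, and the counit removes $d_j$; for
  $j=n$ it does so by acting on $G$, by the coend relation.  So the
  simplicial structures agree.
\end{proof}

\section{The join homotopy}
\label{sec:join}

We now connect the two augmentations $\ep_{BF}$ and $B\ep_F$ from $BBF$
to $BF$.  It will be useful to have the cylinder \emph{inside} the
outer $B$.

\begin{lem}\label{lem:join}
  For every $F\in\M^\D$ there is a map $h\maps B(IBF)\to BF$ in $\M^\D$
  such that
  \[h\circ Bi_0=\ep_{BF}\qquad\text{and}\qquad h\circ Bi_1=B\ep_F.\]
\end{lem}
\begin{proof}
  Put $Y=\bot^{\bullet+1}F$, and let $[n]\star[m]=[n+1+m]$ be the join,
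  in which $[n]$ precedes $[m]$.  We have
  $\bot^{m+1}\bot^{n+1}F=Y_{[n]\star[m]}$.  This is natural in $[m]$
  and $[n]$, because a face or degeneracy acts on the same copy of
  $\bot$ on both sides.  Since $\bot$ preserves colimits and tensors,
  it follows that
  \[B(IBF)\iso\int^{m,n}
    (\Delta^m\times\Delta^1\times\Delta^n)\odot Y_{[n]\star[m]}.\]
  The map
  \[\theta\maps[m]\times[1]\times[n]\to[n]\star[m],\qquad
    \theta(a,0,b)=b,\quad\theta(a,1,b)=n+1+a,\]
  preserves order and is natural in $[m]$ and $[n]$.  Hence the
  composites
  \[(\Delta^m\times\Delta^1\times\Delta^n)\odot Y_{[n]\star[m]}
    \xrightarrow{\theta\odot1}
    \Delta^{[n]\star[m]}\odot Y_{[n]\star[m]}\longrightarrow|Y|=BF\]
  define a map $h$ on the coend.

  At time $0$, the map $\theta$ is the projection to $[n]$ followed by
  the inclusion $[n]\to[n]\star[m]$.  This inclusion acts on $Y$ by
  applying the counit to the outer $m+1$ copies of $\bot$.  So, by the
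  coend relation in $|Y|$, the map $h\circ Bi_0$ collapses $\Delta^m$
  and applies the counit to those copies; this is $\ep_{BF}$.  In the
  same way, $h\circ Bi_1$ collapses $\Delta^n$ and applies the counit
  to the inner $n+1$ copies; this is $B\ep_F$.
\end{proof}

\begin{cor}\label{cor:resolution}
  Each component of $\ep_F\maps BF\to F$ is a simplicial homotopy
  equivalence.
\end{cor}
\begin{proof}
  Evaluate at an object $d$.  We know that $\ep_F\eta_F=1$.  By
  naturality of $\eta$, the homotopy
  $h\circ\eta_{IBF}\maps I(BF)(d)\to(BF)(d)$ has ends
  \[h\circ Bi_0\circ\eta_{BF}=\ep_{BF}\circ\eta_{BF}=1,\qquad
    h\circ Bi_1\circ\eta_{BF}=B\ep_F\circ\eta_{BF}=\eta_F\ep_F.
    \qedhere\]
\end{proof}

\section{Derived functors via the bar resolution}
\label{sec:any-functor}

From here on the weight is only a parameter.  So let $\A$ be any
homotopical category, and put $\C=\A\times\M^\D$.  We let $B$ and $I$
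act on $\C$ through the second factor, and we extend $\ep$, $i_0$,
$i_1$ and $h$ by identities on the first.  The equations of
Lemma~\ref{lem:join} then hold in $\C$.

\begin{thm}\label{thm:any-functor}
  Let $T\maps\C\to\p$ be any functor to a homotopical category, and
  suppose that
  \begin{itemize}
  \item $\M$ is a homotopical category whose weak equivalences include
    the simplicial homotopy equivalences; and
  \item $\C_Q$ is a left deformation retract for $TB$, with deformation
    $(Q,q)$.
  \end{itemize}
  Then the objects isomorphic to $BX$ for some $X\in\C_Q$ span a left
  deformation retract $\C_{BQ}$ for $T$, and $TBQ$ is a left derived
  functor of $T$.
\end{thm}
\begin{proof}
  Put
  \[\rho=\ep\circ Bq\maps BQ\to\Id,\qquad L=TBQ,\qquad
    \lambda=T\rho\maps L\to T.\]
  The functor $L$ is homotopical by hypothesis.  By
  Corollary~\ref{cor:resolution}, $\ep$ is a weak equivalence, and hence
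  so is $\rho=q\circ\ep Q$.

  We claim that $\lambda$ is a weak equivalence on $\C_{BQ}$.  Given
  $X\in\C_Q$, let
  \[k=T(h\circ Bq_{IBX})\maps L(IBX)\to T(BX).\]
  Naturality of $q$ and Lemma~\ref{lem:join} give
  \[k\circ Li_0=\lambda_{BX}\qquad\text{and}\qquad
    k\circ Li_1=TB(\ep_X\circ q_{BX}).\]
  The second composite is a weak equivalence, because
  $\ep_X\circ q_{BX}\maps QBX\to X$ is a weak equivalence in $\C_Q$.
  The maps $Li_0$ and $Li_1$ are weak equivalences, because $i_0$ and
  $i_1$ are.  By 2-out-of-3, so is $k$, and therefore so is
  $\lambda_{BX}$.  This proves the claim.

  If $f\maps Y\to Y'$ is a weak equivalence in $\C_{BQ}$, the equation
  $Tf\circ\lambda_Y=\lambda_{Y'}\circ Lf$ now shows that $Tf$ is one
  too.  Thus $\C_{BQ}$ is a left deformation retract for $T$, with
  deformation $(BQ,\rho)$.

  The universal property follows in the usual way
  (cf.~\cite[\S41]{dhks}).  Work in $\Ho\p$, omitting $\delta$, and let
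  $\alpha\maps H\to T$ with $H$ homotopical.  If $\beta\maps H\to L$
  satisfies $\lambda\beta=\alpha$, then the claim and naturality with
  respect to $\rho_X$ force
  \[\beta_X=L\rho_X\circ\lambda_{BQX}^{-1}\circ\alpha_{BQX}
    \circ(H\rho_X)^{-1}\]
  for every $X\in\C$.  Conversely, this formula is natural in $X$, and
  it gives
  $\lambda_X\beta_X=T\rho_X\circ\alpha_{BQX}\circ(H\rho_X)^{-1}=\alpha_X$.
\end{proof}

The theorem says that homotopy invariance of $TB$ on good objects is
enough to make it the right answer.  This is a special feature of $B$,
not shared by all deformations.

\begin{ceg}
  Let $\V=\sS$, let $\M$ be pointed simplicial sets, and let $\D$ be
  the group $\Gamma$ of order two.  Let $Z$ be the unreduced suspension
  of $E\Gamma$, based at a cone point.  Since $Z$ is contractible,
  $F\mapsto BF\vee Z$ is a left deformation.  Its composite with
  $\colim$ is the homotopical functor
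  $F\mapsto B(*,\D,F)\vee(Z/\Gamma)$.  At $F=*$ this has the homotopy
  type of $\Sigma\mathbb{R}P^\infty$, whereas the derived colimit is a
  point.
\end{ceg}

\section{Weighted homotopy colimits}
\label{sec:weighted}

It remains to specialize.  Given a full subcategory $\M_Q\subset\M$ of
``good'' objects, let $\M_Q^\D$ consist of the diagrams with values in
$\M_Q$, and let $\M_{BQ}^\D$ consist of those isomorphic to $BF$ for
some $F\in\M_Q^\D$.  Both are full subcategories of $\M^\D$.

\begin{thm}\label{thm:main}
  Let $\V$ and $\M$ be homotopical categories, with full subcategories
  $\V_Q$ and $\M_Q$, and suppose that
  \begin{itemize}
  \item the weak equivalences of $\M$ include the simplicial homotopy
    equivalences;
  \item there are left deformations $Q_\V$ of $\V^{\D\op}$ into
    $\V_Q^{\D\op}$ and $Q_\M$ of $\M^\D$ into $\M_Q^\D$; and
  \item the restriction of $B(-,\D,-)$ to $\V_Q^{\D\op}\times\M_Q^\D$
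    is homotopical.
  \end{itemize}
  Then $\V_Q^{\D\op}\times\M_{BQ}^\D$ is a left deformation retract for
  $\odot_\D\maps\V^{\D\op}\times\M^\D\to\M$, and
  \[(G,F)\longmapsto B(Q_\V G,\D,Q_\M F)\]
  is a left derived functor of $\odot_\D$.  Moreover, for each
  $G\in\V_Q^{\D\op}$, the functor $B(G,\D,Q_\M-)$ is a left derived
  functor of $G\odot_\D-$.
\end{thm}
\begin{proof}
  Apply Theorem~\ref{thm:any-functor} with $\A=\V^{\D\op}$,
  $T=\odot_\D$, $\C_Q=\V_Q^{\D\op}\times\M_Q^\D$ and
  $Q=Q_\V\times Q_\M$.  Here $TB\iso B(-,\D,-)$ by Lemma~\ref{lem:bar},
  and $\V_Q^{\D\op}\times\M_{BQ}^\D$ lies in $\C_{BQ}$ and contains the
  image of $BQ$.  For the last statement, take $\A$ to be the terminal
  category and $T=G\odot_\D-$.
\end{proof}

This contains~\cite[Theorem~13.7 and Corollary~13.12]{shulman}.  Our
third hypothesis is the first clause of the condition that $\D$ be
``good''~\cite[Definition~13.1]{shulman}.  We have not used its other
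clause, that $B(\D,\D,-)$ and $B(-,\D,\D)$ preserve objectwise good
diagrams, nor the assumption made there that simplicial homotopy
equivalences in $\V$ are weak equivalences.

Next, let $\circledast\maps\N\ten\M\to\p$ be the left adjoint in a
two-variable $\V$-adjunction.  For $G\maps\D\op\to\N$, put
$G\circledast_\D F=\int^dGd\circledast Fd$, and define $B(G,\D,F)$ as
before, using the summands
\[\big(\D(d_{n-1},d_n)\ten\dots\ten\D(d_0,d_1)\big)
  \odot(Gd_n\circledast Fd_0).\]
The following result contains~\cite[Theorems~13.14, 20.4
and~20.7]{shulman}.

\begin{cor}
  If $\N$ and $\p$ are homotopical categories, then
  Theorem~\ref{thm:main} holds for
  $\circledast_\D\maps\N^{\D\op}\times\M^\D\to\p$, with $\N$ in place
  of $\V$ as the target of the weights.  The dual statements hold for
  weighted limits and cotensor products of functors, with the cobar
  construction and right derived functors.
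\end{cor}
\begin{proof}
  The proof of Lemma~\ref{lem:bar} applies with $Gd\circledast-$ and
  its right $\V$-adjoint in place of $Gd\odot-$ and $\{Gd,-\}$.  So we
  may apply Theorem~\ref{thm:any-functor} as before, with
  $\A=\N^{\D\op}$.

  For the duals, replace $\D$, the category in which the diagrams take
  values, and the target category by their opposites.  A cotensor
  product becomes a tensor product, and the cosimplicial cobar
  construction becomes the simplicial bar construction with its
  vertices numbered in reverse.  To account for the reversal, precompose
  $\sS\to\V$ with the product-preserving automorphism $K\mapsto K\op$.
  This only exchanges the two ends of the cylinder, so the simplicial
  homotopy equivalences are unchanged.
\end{proof}

Finally, we recover the unenriched
comparison~\cite[Theorem~9.1]{shulman}.  To check the hypotheses we use
three standard facts about a simplicial model category.  Simplicial
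homotopy equivalences are weak equivalences~\cite[9.5.16]{hirschhorn}.
Coproducts preserve weak equivalences between cofibrant objects.  And
realization takes degreewise weak equivalences between Reedy cofibrant
simplicial objects to weak equivalences~\cite[18.6.6]{hirschhorn}.

\begin{cor}
  Let $\M$ be a simplicial model category with a cofibrant replacement
  functor $Q$, and let $\D$ be an ordinary small category.  Then
  $B(*,\D,Q-)$ is a left derived functor of $\colim\maps\M^\D\to\M$.
\end{cor}
\begin{proof}
  Take $\V=\sS$, $\A$ terminal and $T=\colim\iso *\odot_\D-$ in
  Theorem~\ref{thm:any-functor}, and apply $Q$ objectwise.  We must
  check that $B(*,\D,-)$ is homotopical on objectwise cofibrant
  diagrams $F$.  The object $B_n(*,\D,F)$ is the coproduct of $Fd_0$
  over all chains $d_0\to\dots\to d_n$, so it is homotopical in such
  $F$.  Every chain is uniquely a degeneracy of a chain without
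  identities, so the $n$th latching map is the inclusion of the
  summands whose chain contains an identity.  This is a cofibration.
  Hence $B_\bullet(*,\D,F)$ is Reedy cofibrant, and its realization is
  homotopical in such $F$ as well.
\end{proof}

\end{document}
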